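\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{On exact classical trajectories in the conformally coupled
scalar field quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the closed homogeneous and isotropic universe with a
conformally coupled scalar field, for which wave packets with
approximately classical Bohmian trajectories are known. For every
nondegenerate classical solution we construct an explicit normalizable
solution of the Wheeler-DeWitt equation which has it as an exact
Bohmian trajectory from the big bang to the big crunch. The quantum
potential and the quantum force vanish along this trajectory, and the
packet has Planckian width however large the maximal scale factor $D$
is. The classical path can be made an exact local ridge of the packet.
With another choice, the highest crest lies within $O(1/D)$ of the path
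and exceeds the amplitude there by a relative amount $O(D^{-4})$. We
prove that the width and the order $D^{-4}$ are optimal. We also prove
that the excess cannot be removed: if the orbit encloses an area larger
than $2\pi^2$ in Planck units, a solution with an exactly classical
Bohmian trajectory on its highest crest is a plane wave near the orbit.
\end{abstract}

\section{Introduction}\label{sec1}
The Wheeler-DeWitt (WDW) equation contains no external time
\cite{DeWitt}, so a classical history has to be read from the wave
function itself. One way is to build a wave packet in configuration
space and to compare its crest with a classical path \cite{Kiefer}.
Another is offered by the de Broglie-Bohm interpretation, in which the
phase of the wave function guides a trajectory \cite{Holland,Review}.
The outcome of both comparisons depends on the initial condition.

The closed Friedmann-Robertson-Walker (FRW) universe with a conformally
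coupled scalar field is a standard testing ground for these ideas. Its
WDW equation is the difference of two oscillator equations
\cite{HawkingPage}, and Page related it to the Klein-Gordon equation in
two dimensions \cite{Page}. Kiefer constructed wave packets for this
model \cite{Kiefer}. Gousheh and Sepangi showed that a suitable initial
slope selects a single classical path \cite{GS}, and the prescription
was developed in Ref.~\cite{GSPM}. Bohmian trajectories, both singular
and nonsingular, were found in Refs.~\cite{Barros,Barbosa}. The work
closest to ours is that of Pedram \cite{Pedram}. He tied the odd
expansion coefficients to the even ones and found numerically that the
crest and a Bohmian trajectory agree well with the classical solution.
He concluded that the quantum potential vanishes along the trajectory
and that the correspondence is complete.

Exact agreement between Bohmian and classical motion has usually been
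obtained by making the quantum potential vanish identically
\cite{Makowski,Hojman}. In cosmology this was done by John \cite{John}
and recently by Maki, Lin and Kohri \cite{Maki}. Their wave functions
have constant modulus and single out no trajectory. For localized
packets of the Schr\"odinger equation, rigorous convergence of Bohmian
trajectories is known in the limit $\hbar\to0$ \cite{Durr}. The ridges
of WDW packets have been studied in their own right and can depart from
the classical paths \cite{Ridge}. As far as we know, it has remained
open whether a localized solution of the present model can have the
properties stated in Ref.~\cite{Pedram} exactly.

Here we settle this question. Theorem~\ref{thm1} gives explicit packets
of Planckian width with an exactly classical Bohmian trajectory. It
holds at finite $\hbar$ for every nondegenerate classical solution, and
the classical path can be made a local ridge. Theorem~\ref{thm2} shows
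that, except for very small orbits, this path cannot also be the highest
crest of a localized solution. Theorem~\ref{thm3} shows that our packets
come as close to this as possible, in order of magnitude. The
construction cancels the analogue of the Gouy phase of an optical beam
\cite{Gouy}. Shaping a beam along its axis by superposition is a known
idea in optics \cite{Frozen}, and Berry has related the zeros of the
quantum potential to superoscillations \cite{Berry}.

In Sec.~\ref{sec2} we recall the model and introduce coordinates in
which a given classical orbit is a straight segment. In Sec.~\ref{sec3}
we construct the wave packets, determine their Bohmian motion and prove
the limits on the correspondence. Sec.~\ref{sec3c} contains the
conclusions.

\section{The model}\label{sec2}
The action is
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{{\cal R}}{16\pi G}
-\frac12\nabla_\mu\phi\nabla^\mu\phi-\frac1{12}{\cal R}\phi^2\right],
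\end{equation}
with $\hbar=c=1$. We take a closed FRW metric with scale factor $a$, a
homogeneous field, and the variable $\chi\propto a\phi$. In conformal
time and Planck units, with a factor $\sqrt2$ absorbed into $a$ and
$\chi$, the reduced system is \cite{Page,Pedram}
\begin{equation}\label{H}
H=\tfrac12\left(P_\chi^2-P_a^2+\chi^2-a^2\right)=0,\qquad
\dot\chi=P_\chi,\qquad \dot a=-P_a .
\end{equation}
Its solutions are
\begin{equation}\label{cl}
a=D\sin t,\qquad \chi=D\cos(t-\theta_0),
\end{equation}
with a big bang at $t=0$ and a big crunch at $t=\pi$. As usual we work
on the whole $(\chi,a)$ plane, of which $a>0$ is the physical part.

If $\cos\theta_0=0$, the solution comes to rest at $t=\pi/2$ and
retraces its path. No smooth autonomous first order system has such a
solution, so it cannot be a Bohmian trajectory. We exclude this
degenerate case and use the symmetry $\chi\to-\chi$ to take
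$|\theta_0|<\pi/2$. The orbit is then an ellipse $\Gamma$ of area
$2\pi L$, where
\begin{equation}
L=\tfrac12D^2\cos\theta_0 .
\end{equation}

Let us define
\begin{equation}\label{TX}
T=\frac{\chi^2+a^2-2a\chi\sin\theta_0}{2\cos\theta_0},\qquad
X=\frac{(\chi^2+a^2)\sin\theta_0-2a\chi}{2\cos\theta_0}.
\end{equation}
Since $T\pm X=(1\pm\sin\theta_0)(\chi\mp a)^2/(2\cos\theta_0)$, the
plane is mapped onto the cone $T\ge|X|$, and the sector $a>|\chi|$ is
mapped diffeomorphically onto its interior. With subscripts on $T$ and
$X$ denoting derivatives,
\begin{equation}\label{rel}
X_\chi=-T_a,\qquad X_a=-T_\chi,\qquad T_\chi^2-T_a^2=\chi^2-a^2 .
\end{equation}
Substitution of Eq.~(\ref{cl}) gives
\begin{equation}\label{onG}
T=L,\qquad X=-L\sin(2t-\theta_0),\qquad (P_\chi,P_a)=(X_\chi,X_a).
\end{equation}
Thus $\Gamma$ is the segment $T=L$, $|X|\le L$, and $X$ is a
Hamilton-Jacobi function for it. By Eq.~(\ref{rel}), the curves
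$X=\mathrm{const}$ are orthogonal to $\Gamma$ in the DeWitt metric
$d\chi^2-da^2$. We call them the normals of $\Gamma$.

We shall also use
\begin{equation}
y=T-L,\qquad \eta=y/\sqrt L,\qquad s=X/L,\qquad \epsilon=1/L .
\end{equation}
To see what these variables measure, note that $r=\sqrt{2T}$ is a norm
on the $(\chi,a)$ plane. It is the Euclidean norm for $\theta_0=0$, and
equals $r_0=\sqrt{2L}$ on $\Gamma$. We have
$\eta=(r-r_0)(r+r_0)/(\sqrt2\,r_0)$. At fixed $\theta_0$, therefore,
$|\eta|\sim1$ means a distance of order one from $\Gamma$, which we call
Planckian, while $|y|\sim1$ means a distance of order $1/D$.

\section{Quantum cosmology and wave packets}\label{sec3}
With the factor ordering of Ref.~\cite{Pedram}, the WDW equation is
\begin{equation}\label{WDW}
\left(\partial_\chi^2-\partial_a^2-\chi^2+a^2\right)\Psi=0 .
\end{equation}
It has the separated solutions $\psi_n(\chi)\psi_n(a)$, where $\psi_n$
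are the normalized Hermite functions. On functions of $T$ and $X$,
Eq.~(\ref{rel}) gives
$\partial_\chi^2-\partial_a^2=(\chi^2-a^2)(\partial_T^2-\partial_X^2)$.
Hence every smooth solution of
\begin{equation}\label{KG}
\Psi_{TT}-\Psi_{XX}=\Psi
\end{equation}
solves Eq.~(\ref{WDW}) on the whole plane, and in the sector $a>|\chi|$
the two equations are equivalent. This is a form of Page's
correspondence \cite{Page}. For $\Psi=e^{iX}\Phi$ it becomes
\begin{equation}\label{Phi}
\Phi_{yy}=\Phi_{XX}+2i\Phi_X,\qquad\text{or}\qquad
\Phi_{\eta\eta}=\epsilon\,\Phi_{ss}+2i\Phi_s .
\end{equation}

In the de Broglie-Bohm interpretation one writes $\Psi=Re^{iS}$. The
guidance equations and the real part of Eq.~(\ref{WDW}) are
\begin{gather}
\dot\chi=S_\chi,\qquad \dot a=-S_a,\label{guide}\\
\tfrac12\left(S_\chi^2-S_a^2+\chi^2-a^2\right)+Q=0,\qquad
Q=-\frac{R_{\chi\chi}-R_{aa}}{2R},\label{QHJ}
\end{gather}
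where $Q$ is the quantum potential. In the new coordinates they give
\begin{equation}\label{guideTX}
\dot T=(\chi^2-a^2)S_T,\quad \dot X=-(\chi^2-a^2)S_X,\quad
Q=\tfrac12(\chi^2-a^2)\left(S_X^2-S_T^2-1\right).
\end{equation}

We say that $\Psi$ \emph{follows $\Gamma$ exactly} if it has no zero on
$\Gamma$ and the classical solution (\ref{cl}), with its time
dependence, solves Eq.~(\ref{guide}). By Eq.~(\ref{onG}) this means
\begin{equation}\label{exact}
S_T=0,\qquad S_X=1\qquad\text{on }\Gamma .
\end{equation}
Then $Q=0$ on $\Gamma$. Differentiating Eq.~(\ref{QHJ}) gives
$\ddot\chi+\chi=-Q_\chi$ and $\ddot a+a=Q_a$, so the quantum force
vanishes there too. Conversely, if $\Gamma$ is a Bohmian path on which
$Q=0$, then Eq.~(\ref{guideTX}) gives Eq.~(\ref{exact}) up to a reversal
of time.

To compare the crest with $\Gamma$ we define the \emph{excess}
\begin{equation}
\delta=\sup_{|X|<L,\ T>|X|}\frac{|\Psi(T,X)|}{|\Psi(L,X)|}-1\ \ge0 .
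\end{equation}
It vanishes precisely when $\Gamma$ is the highest crest, that is, when
the maximum of $|\Psi|$ on each normal is attained on $\Gamma$.

Now let $G(k)$ be smooth for $k\ge0$ and rapidly decreasing with all its
derivatives. Consider the superposition of plane wave solutions of
Eq.~(\ref{KG})
\begin{equation}\label{packet}
\Psi=e^{i\pi/4}\sqrt{\frac{L}{2\pi}}\int_{-\infty}^{\infty}\!d\beta\,
\cosh\frac\beta2\;G(L\cosh\beta-L)\;e^{i(X\cosh\beta+y\sinh\beta)} .
\end{equation}
With $p=2\sqrt L\sinh(\beta/2)$ it reads
\begin{equation}\label{scaled}
\Phi(\eta,s)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\!dp\;
G(p^2/2)\,e^{isp^2/2}\cos\!\left(\eta\,p\sqrt{1+\epsilon p^2/4}\right).
\end{equation}
This function is even in $\eta$, so $S_T=0$ on $\Gamma$. The difficulty
lies in the second condition of Eq.~(\ref{exact}). For example, the
Gaussian choice $G=e^{-k}$ gives $\Phi(0,s)=e^{i\pi/4}(1-is)^{-1/2}$,
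and hence
\begin{equation}\label{gouy}
S_X=1+\frac{\epsilon}{2(1+s^2)},\qquad
|Q|=\frac{\sqrt{1-s^2}}{1+s^2}+O(\epsilon)\qquad\text{on }\Gamma .
\end{equation}
Here we used $|\chi^2-a^2|=2L\sqrt{1-s^2}$ on $\Gamma$. The extra phase
$\frac12\arctan s$ is the Gouy phase. It leaves a quantum potential
which is small compared with the kinetic terms but does not tend to zero
as $D\to\infty$.

To remove this phase we use cylindrical waves whose centers lie on the
line $T=L$ beyond the end of the segment. Let $m(z)$ be a real Schwartz
function which vanishes for $z\le2$, and put
\begin{equation}\label{Gm}
G(k)=\int m(z)\,e^{-ikz}\,dz,\qquad
\rho(s)=\int\frac{m(z)}{\sqrt{z-s}}\,dz .
\end{equation}
We require $\rho>0$ on $[-1,1]$, which holds for every nonzero $m\ge0$.
An example in closed form is
\begin{equation}
m(z)=\frac{e^{-(z-2)-1/(4z-8)}}{2\sqrt\pi\,(z-2)^{3/2}}\quad(z>2),
\qquad G(k)=e^{-2ik-\sqrt{1+ik}} .
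\end{equation}

This prescription can be stated as an initial condition. Define
$\theta\in(-\pi/2,\pi/2)$ by
$\tan\theta=(\sinh\beta+\sin\theta_0\cosh\beta)/\cos\theta_0$. Then
$X\cosh\beta+T\sinh\beta=X_\theta$, where $X_\theta$ is the function $X$
of Eq.~(\ref{TX}) with $\theta$ in place of $\theta_0$. Mehler's formula
gives, in the sense of distributions,
\[
e^{iX_\theta}=\sqrt{2\pi\cos\theta}\,\sum_n(-i)^n
e^{i(n+1/2)\theta}\psi_n(\chi)\psi_n(a).
\]
Therefore $\Psi=\sum_nc_n\psi_n(\chi)\psi_n(a)$ with
\begin{equation}\label{cn}
c_n=(-i)^ne^{i\pi/4}\int d\beta\,\sqrt{L\cos\theta}\,\cosh\frac\beta2\;
G(L\cosh\beta-L)\;e^{i(n+1/2)\theta-iL\sinh\beta}.
\end{equation}
The even coefficients fix $\Psi$ at $a=0$, and the odd ones fix its
slope. Equation (\ref{cn}) takes the place of the relation between them
proposed in Ref.~\cite{Pedram}.

\begin{theorem}\label{thm1}
For every $D>0$ and $|\theta_0|<\pi/2$, Eqs.~(\ref{packet}) and
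(\ref{Gm}) define a solution of the WDW equation which is a Schwartz
function of $(\chi,a)$. It has the following properties, with constants
that do not depend on $D$ or $\theta_0$.
\begin{enumerate}
\item[(i)] $\Psi$ follows $\Gamma$ exactly, and $R=\rho(s)$ on $\Gamma$.
\item[(ii)] For every $j$ and all $L\ge1$,
$|\Psi|\le C_j(1+|\eta|)^{-j}$.
\item[(iii)] If $\rho''<0$ on $[-1,1]$, then $|\Psi|$ has a strict local
maximum on $\Gamma$ along each normal. Such weights $m$ exist.
\item[(iv)] If $m\ge0$ and $L$ is large, the maximum of $|\Psi|$ on each
normal is attained at $|y|\le C$, and $\delta\le CL^{-2}$.
\item[(v)] There is $\eta_0>0$ such that, for large $L$, every Bohmian
trajectory through a point with $a>0$ and $|\eta|\le\eta_0$ runs from a
big bang to a big crunch with $|\eta|\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We insert Eq.~(\ref{Gm}) and a factor $e^{-\tau p^2}$ into
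Eq.~(\ref{scaled}). If $\eta=0$ or $\epsilon=0$, the integral over $p$
is Gaussian. For $|s|\le1$ we have $z-s\ge1$, so the result is bounded
uniformly in $\tau$ and $z$. Letting $\tau\to0^+$ gives
\begin{equation}\label{fresnel}
\Phi(\eta,s)=\int\frac{m(z)}{\sqrt{z-s}}\,
\exp\frac{i\eta^2}{2(z-s)}\,dz\qquad(\eta=0\ \text{or}\ \epsilon=0).
\end{equation}
In particular $\Phi(0,s)=\rho(s)>0$ for every $\epsilon$. Together with
$\Phi_\eta(0,s)=0$ this is Eq.~(\ref{exact}).

(ii) We prove the bound on the set $|X|\le L+|y|$, which contains both
the cone and the strip $|X|\le L$. There we can write $X=X_0+\kappa y$
with $|X_0|\le L$ and $|\kappa|\le1$. Put $\beta=b/\sqrt L$ and
$k=L(\cosh\beta-1)$. Up to a factor of constant modulus,
Eq.~(\ref{packet}) is $\int{\cal A}(b)e^{i\eta f(b)}db$ with
\[
{\cal A}=\cosh(\beta/2)\,G(k)\,e^{ikX_0/L},\qquad
f=\sqrt L\,(\sinh\beta+\kappa\cosh\beta).
\]
For $L\ge1$ and $l\ge1$, the derivatives with respect to $b$ satisfy
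\[
f'\ge e^{-|\beta|},\qquad |f^{(l)}|\le e^{|\beta|}\le2(1+k),\qquad
|k^{(l)}|\le1+k .
\]
So $1/f'$ and its derivatives are bounded by powers of $1+k$, while
${\cal A}$ and its derivatives decrease faster than any such power.
These bounds are uniform in $L$, $X_0$ and $\kappa$, and $k\ge b^2/2$.
The integral is thus bounded, and $j$ integrations by parts with
$e^{i\eta f}=(i\eta f')^{-1}\partial_be^{i\eta f}$ bound it by a
constant times $|\eta|^{-j}$. This proves (ii).

The same argument works for $L<1$, with constants depending on $L$. It
also applies to all derivatives in $T$ and $X$, which only insert powers
of $\sinh\beta$ and $\cosh\beta$. Since $T$ is a positive definite
quadratic form, $\Psi$ is a Schwartz function of $(\chi,a)$.

(iii) Equation (\ref{Phi}) gives
\begin{equation}\label{second}
\partial_\eta^2|\Phi|^2=2\epsilon\rho\rho''\qquad\text{at }\eta=0,
\end{equation}
which proves the first statement. For the second, take a smooth
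$m_0\ge0$ of integral one supported in $[2,3]$, and put
$m(z)=2\sqrt{z_0}\,m_0(z-z_0)-m_0(z)$. As $z_0\to\infty$, the
contribution of the first term to $\rho$ tends to $2$ in $C^2[-1,1]$.
That of the second term has modulus at most one and a strictly negative
second derivative. Hence $\rho>0$ and $\rho''<0$ for large $z_0$.

(iv) Put $\xi=\eta^2$ and $F(\xi,s,\epsilon)=|\Phi|^2/\rho^2$. The
function $\cos\sqrt x$ is smooth with bounded derivatives for $x\ge0$.
By Eq.~(\ref{scaled}), $F$ is therefore smooth for $\xi\ge0$, $|s|\le1$,
$0\le\epsilon\le1$. At $\xi=0$ we have $F=1$, and Eq.~(\ref{second})
gives $F_\xi=\epsilon\rho''/\rho$.

By Eq.~(\ref{fresnel}), $F(\xi,s,0)=|\langle e^{i\xi V}\rangle|^2$. Here
$V=1/(2z-2s)$, and the average is over the probability density
$m(z)/(\rho(s)\sqrt{z-s})$. Since $V$ has a continuous distribution,
\[
F(\xi,s,0)<1\quad(\xi>0),\qquad
F_{\xi\xi}(0,s,0)=-2\left(\langle V^2\rangle-\langle V\rangle^2\right)<0 .
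\]
By continuity there are $\xi_0,c_1,c_2>0$ such that, for small
$\epsilon$,
\[
F\le1+c_1\epsilon\,\xi-c_2\xi^2\qquad(0\le\xi\le\xi_0).
\]
By (ii), $F<1$ beyond some $\xi_1$ independent of $\epsilon$. By
compactness, $F<1$ on $[\xi_0,\xi_1]$ as well when $\epsilon$ is small.
Thus $F\ge1$ is possible only for $y^2=\xi/\epsilon\le c_1/c_2$, and
everywhere $F\le1+c_1^2\epsilon^2/(4c_2)$.

(v) By smoothness there are $\eta_1,\gamma>0$ such that $\Phi$ is
bounded away from zero for $|\eta|\le\eta_1$, $|s|\le1+\gamma$,
$\epsilon\le1$. There $S=X+\alpha$, where $\alpha=\arg\Phi$ is even in
$\eta$ and has bounded derivatives. By Eq.~(\ref{guideTX}), a trajectory
stays on one integral curve of
\[
\frac{d\eta}{ds}=-\frac{\alpha_\eta}{1+\epsilon\alpha_s}.
\]
For small $\epsilon$ the right side is bounded by $C|\eta|$. By
Gronwall's inequality, a curve that meets $|\eta|\le\eta_0$ stays in
$|\eta|<\eta_1$ for $|s|\le1+\gamma$, provided $\eta_0$ is small. Inside
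the cone $|s|\le1+\sqrt\epsilon\,|\eta|$, so the trajectory never leaves
this region. Finally, $S_X=1+O(\epsilon)$ and $S_T=O(\sqrt\epsilon)$
there, and Eqs.~(\ref{rel}) and (\ref{guide}) give
\[
\chi\dot a-a\dot\chi=2TS_X+2XS_T\ge T .
\]
The polar angle in the $(\chi,a)$ plane thus grows at a rate bounded
below by a positive constant. So $a$ reaches zero after a finite
conformal time, and a finite proper time, in both directions.
\end{proof}

The packets in (iii) have an exactly classical Bohmian trajectory, zero
quantum potential on it, and a local ridge exactly on it. It is natural
to ask whether this ridge can be the highest one. The Gaussian packet
does have $\delta=0$ for large $L$. Indeed, the proof of (ii) applies to
it, and at $\epsilon=0$ one finds
$|\Phi(\eta,s)/\Phi(0,s)|^2=e^{-\xi/(1+s^2)}$. This is less than one for
$\xi>0$ and has negative slope at $\xi=0$, so the compactness argument
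of (iv) applies. But its quantum potential (\ref{gouy}) is not zero. We
now show that the conflict is unavoidable.

The next two theorems concern any smooth solution in the sector
$a>|\chi|$, and use only the arc of $\Gamma$ in that sector. They need
no boundary condition. If such a solution follows the arc exactly, we
choose its constant phase so that $\Phi=R>0$ on the arc. From now on $R$
denotes this restriction.

\begin{theorem}\label{thm2}
Let $L>\pi$, that is, $D^2\cos\theta_0>2\pi$. If $\Psi$ follows the arc
exactly and $\delta=0$, then $\Psi=\mathrm{const}\cdot e^{iX}$ in the
region $|X|+|y|<L$. In particular, $|\Psi|$ is constant in the whole
part of the sector enclosed by $\Gamma$.
\end{theorem}

\begin{proof}
Since $|\Phi|$ is maximal at $y=0$ and $S_T=0$ there, we have
$\Phi_y(0,X)=0$. Also $0\ge\partial_y^2|\Phi|^2=2RR_{XX}$ at $y=0$, so
$R(X)$ is concave.

The region $|X|+|y|<L$ is the domain of dependence of the segment.
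Riemann's formula \cite{Courant} for Eq.~(\ref{KG}), with data
$\Psi=\Psi_0$ and $\Psi_y=0$ at $y=0$, is
\[
\Psi(y,X)=\frac{\Psi_0(X+y)+\Psi_0(X-y)}2+\frac y2\int_{-y}^{y}
\frac{I_1(\sqrt{y^2-x^2})}{\sqrt{y^2-x^2}}\,\Psi_0(X+x)\,dx .
\]
We take $\Psi_0=Re^{iX}$, $y=\pi$ and $|X|<L-\pi$. We then subtract
$R(X)$ times the same formula for the solution $e^{iX}$, and obtain
\begin{equation}\label{riem}
\mathrm{Re}\,\Phi(\pi,X)-R(X)=\frac{d(\pi)}2
-\frac\pi2\int_0^\pi K(x)\,d(x)\cos x\,dx ,
\end{equation}
where
\[
d(x)=2R(X)-R(X+x)-R(X-x),\qquad
K(x)=\frac{I_1(\sqrt{\pi^2-x^2})}{\sqrt{\pi^2-x^2}} .
\]
The power series of $I_1$ gives
$\frac12\le K\le\frac12e^{\pi^2/8}<2$.

The function $d$ is convex and nonnegative with $d(0)=0$, so $d(x)/x$ is
nondecreasing. With $\mu=2d(\pi/2)/\pi\ge0$, it follows that
$(d(x)-\mu x)\cos x\le0$ on $[0,\pi]$. Therefore
\[
\int_0^\pi Kd\cos x\,dx\le\mu\int_0^\pi Kx\cos x\,dx
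\le\mu\left[2\left(\frac\pi2-1\right)
-\frac12\left(\frac\pi2+1\right)\right]\le0 .
\]
So the right side of Eq.~(\ref{riem}) is at least $d(\pi)/2$, while the
left side is nonpositive because $\delta=0$. Hence $d(\pi)=0$, and the
concave function $R$ is affine on $[X-\pi,X+\pi]$. These intervals
overlap and cover $(-L,L)$, so $R=R_0+\lambda X$ on the whole segment.

The solution of Eq.~(\ref{Phi}) with these data is
$\Phi=R_0+\lambda X+i\lambda y^2$, and it is unique in the domain of
dependence. Since $|\Phi|^2=R^2+\lambda^2y^4$, the condition $\delta=0$
forces $\lambda=0$.
\end{proof}

A real analytic solution which satisfies these hypotheses is a multiple
of $e^{iX}$ everywhere and is not normalizable. The packets of
Ref.~\cite{Pedram} are real analytic and normalizable, and the examples
shown there have $L>5$. Their agreement with the classical solution, in
both the crest and the Bohmian motion, can therefore only be
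approximate.

It remains to ask whether other packets could do better than
Theorem~\ref{thm1}, either in the width or in the excess.

\begin{theorem}\label{thm3}
Consider a sequence of orbits with $L\to\infty$ and solutions which
follow their arcs exactly. Suppose that they have widths $\ell=\ell(L)$
in the sense that
\begin{equation}\label{width}
R\ge c>0,\qquad |\Psi|\le h(|y|/\ell)\quad\text{for }|X|<L,
\end{equation}
with a fixed constant $c$ and a fixed bounded function $h$ decreasing to
zero. Then
\begin{enumerate}
\item[(a)] $\liminf\ell/\sqrt L>0$;
\item[(b)] if $\ell=O(\sqrt L)$, then $\liminf L^2\delta>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi^e$ be the part of $\Phi$ which is even in $\eta$. For large
$L$ it is defined on any given compact subset of the strip $|s|<1$. It
solves Eq.~(\ref{Phi}), equals $R$ at $\eta=0$, and satisfies
$|\Phi^e|\le(1+\delta)R$ and $|\Phi^e|\le M=h(0)$. For a nonzero test
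function $g\ge0$ on $(-1,1)$, put
$u(\eta)=\int\Phi^e(\eta,s)g(s)\,ds$. Then $u$ is even and
\begin{equation}\label{u}
u^{(2j)}(\eta)=\int\Phi^e\,
\left(\epsilon\,\partial_s^2-2i\partial_s\right)^jg\;ds .
\end{equation}
Each of these derivatives is bounded uniformly in $L$.

(a) From Eq.~(\ref{u}) with $j=1$ we get
$|u(\eta)|\ge c\int g-C\eta^2$. On the other hand
$|u(\eta)|\le h(|\eta|\sqrt L/\ell)\int g$. Fixing a small $\eta>0$, we
see that $\sqrt L/\ell$ is bounded.

(b) Suppose that $L^2\delta\to0$ along a subsequence. We expand $u$ at
$\eta=\sqrt{3\epsilon}$, that is, at $y=\sqrt3$, using Taylor's formula
with a remainder of sixth order. The term of second order is
$\frac32\epsilon\int R(\epsilon g''-2ig')$, and that of fourth order is
$-\frac32\epsilon^2\int Rg''+O(\epsilon^3)$. At this value of $y$ the
terms with $g''$ cancel. Writing
$\Phi^e(\sqrt{3\epsilon},s)=R+A+iB$ with $A$ and $B$ real, we find
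\begin{equation}\label{AB}
\int Ag\,ds=O(\epsilon^3),\qquad
\int Bg\,ds=-3\epsilon\int Rg'\,ds+O(\epsilon^3).
\end{equation}
The inequality $(R+A)^2+B^2\le(1+\delta)^2R^2$ and the bound $0<R\le M$
give
\[
B^2/M\le B^2/R\le(2\delta+\delta^2)M-2A .
\]
Hence $\int B^2g\,ds=O(\delta+\epsilon^3)$. The Cauchy-Schwarz
inequality and Eq.~(\ref{AB}) now yield
\[
\left(\int Rg'\,ds\right)^2=O(L^2\delta+\epsilon)\to0 .
\]
Pass to a further subsequence along which $R$ and $\Phi^e$ converge in
the weak-$*$ sense. The limit of $R$ has zero derivative, so it is a
constant $R_\infty\ge c$. Since $\ell=O(\sqrt L)$, the limit
$\Phi_\infty$ of $\Phi^e$ satisfies $|\Phi_\infty|\le h(|\eta|/C)$.

For any test function $v$ on the strip, Eq.~(\ref{Phi}) gives
\[
\int_{\eta>0}\Phi^e\left(v_{\eta\eta}-\epsilon v_{ss}+2iv_s\right)
d\eta\,ds=-\int R\,v_\eta(0,s)\,ds .
\]
Define $Z=\Phi_\infty-R_\infty$ for $\eta>0$ and $Z=0$ for $\eta<0$. In
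the limit, the last identity says that $Z_{\eta\eta}=2iZ_s$ in the strip
in the sense of distributions.

We now use Holmgren's theorem in the following form
\cite[Theorem 8.6.8]{Hormander}. Let $\Omega_1\subset\Omega_2$ be open
convex sets, and suppose that every characteristic hyperplane of an
equation with constant coefficients which meets $\Omega_2$ also meets
$\Omega_1$. Then a distribution solution in $\Omega_2$ which vanishes in
$\Omega_1$ vanishes in $\Omega_2$. Here the characteristic lines are
$s=\mathrm{const}$, and we take for $\Omega_2$ the strip and for
$\Omega_1$ its half $\eta<0$. It follows that
$\Phi_\infty=R_\infty\ge c$ for almost all $\eta>0$. This contradicts
the decay of $h$.
\end{proof}

The packets of Theorem~\ref{thm1} with $m\ge0$ satisfy
Eq.~(\ref{width}) with $\ell=\sqrt L$ and have $\delta=O(L^{-2})$. They
therefore attain both bounds. At fixed $\theta_0$, this means a
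Planckian width and an excess of order exactly $D^{-4}$.

\section{Conclusions}\label{sec3c}
We have determined how far the classical and quantum correspondence can
be taken in the closed FRW universe with a conformally coupled scalar
field. For each nondegenerate classical solution, the coefficients
(\ref{cn}) give a normalizable packet of Planckian width which guides
that solution exactly, with no quantum potential and no quantum force
along it. For large orbits, a whole tube of neighboring Bohmian
trajectories also runs from a big bang to a big crunch. The singularity
is thus not confined to one exceptional trajectory.

Three properties are usually sought in such a packet: localization,
exactly classical Bohmian motion, and a highest crest exactly on the
classical path. For large orbits any two of them can be obtained. The
packets of Theorem~\ref{thm1} have the first two, the Gaussian packet
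has the first and the third, and the plane wave $e^{iX}$ has the last
two. For $D^2\cos\theta_0>2\pi$ no solution has all three. If the first
two are kept at the smallest possible width, the least failure of the
third is of order $D^{-4}$.

These results use only Eq.~(\ref{WDW}) and the guidance equations, so
the statements about paths and crests also hold for other models with
this equation, such as the Kaluza-Klein cosmology reviewed in
Ref.~\cite{GS}. They refer to the stated factor ordering and to crests
measured along the normals of the DeWitt metric. The proofs rely on the
constant coefficients of Eq.~(\ref{KG}), and we have not treated a mass
term or a cosmological constant in the conformally coupled model.

\end{document}
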